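\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZM}{\mathrm{ZM}}
\newcommand{\tight}{\mathrm{tight}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newlist{thmenum}{enumerate}{1}
\setlist[thmenum,1]{label=\textnormal{(\alph*)}}

\begin{document}

\title[Path Structures and Inverse Hulls]{On path structures and the inverse hull of a $0$-left cancellative semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the inverse hulls of arbitrary $0$-left cancellative semigroups, extending the characterization of zigzag inverse semigroups due to Donsig, Gensler, King, Milan, and Wdowinski. Our axioms involve auxiliary data, and we determine exactly which of the standard hypotheses on the semigroup allow such data to be eliminated. In all other cases the countable inverse hulls form a complete analytic set. As an application, every second countable ample groupoid without one-point orbits is isomorphic to the tight groupoid of an inverse hull.
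\end{abstract}

\maketitle

\section{Introduction}

Many $C^*$-algebras of combinatorial origin are built in two steps. One lets a collection of paths or words act on itself by left multiplication, and then represents the inverse semigroup generated by the resulting partial bijections. It is natural to ask which inverse semigroups appear at the first step.

For directed graphs the answer was found by Jones and Lawson \cite{JL}. For a left cancellative small category $\C$ one obtains the zigzag inverse semigroup $\ZM(\C)$ of \cite{BKQS}. Donsig, Gensler, King, Milan, and Wdowinski \cite[Theorem 5.11]{DGKMW} proved that an inverse semigroup $S$ with zero has this form exactly when
\begin{enumerate}
\item[(Z1)] each nonzero idempotent is beneath a unique maximal idempotent,
\item[(Z2)] $S$ is generated by its paths, and
\item[(Z3)] elements of $S$ are determined by their action on their domain paths.
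\end{enumerate}
Both constructions are special cases of the inverse hull $H(T)$ of a $0$-left cancellative semigroup $T$, introduced by Exel and Steinberg \cite{ES} in order to include subshifts and quotients of categories by ideals. General inverse hulls were left aside in \cite{DGKMW}. Beaupr\'e, Dickson, Milan, and Sum \cite{BDMS} later characterized the hulls of Markov shifts by the existence of a suitable set of idempotents, and hulls of one-sided cancellative semigroups had been studied much earlier by Cherubini and Petrich \cite{CP}. We know of no previous characterization of the whole class.

In this paper we give one. Theorem \ref{thm:main} states that $S$ is an inverse hull if and only if there are a subsemigroup $P$ and a map $(s,x) \mapsto s \cdot x$ from $S^1 \times P$ to $P$ such that, for $a,x \in P$ and $s,t \in S^1$,
\begin{enumerate}
\item[(H1)] $1 \cdot x = x$ and $(as) \cdot x = a(s \cdot x)$,
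\item[(H2)] if $t \cdot x \neq 0$, then $(st^*t) \cdot x = s \cdot x$, and
\item[(H3)] $P$ generates $S$.
\end{enumerate}
The map need not be an action, and there is no counterpart of (Z1) or (Z3). The auxiliary data shrink as hypotheses are placed on $T$. If $T$ has right local units, they reduce to a set of idempotents (Theorem \ref{thm:roots}). If $T$ is also categorical at zero they disappear, and the hulls are described by (Z2) and (Z3). Axiom (Z2) by itself describes the hulls of left cancellative categories in which identities are not required (Theorem \ref{thm:intrinsic}).

One would prefer a general characterization that, like (Z1)--(Z3), quantifies only over elements of $S$. Much of our work goes into showing that none exists. Theorem \ref{thm:dichotomy} treats every combination of four standard hypotheses on $T$: being right reductive, having right local units, being unital, and being categorical at zero. Apart from the combinations covered by (Z2) and (Z3), the countable hulls always form a non-Borel set. Moreover, it is NP-complete to decide whether a finite inverse semigroup is an inverse hull.

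It was also shown in \cite{DGKMW} that categories yield the tight $C^*$-algebras of all countable inverse semigroups up to Morita equivalence. As an application of our characterization, we show that inverse hulls yield these algebras up to isomorphism, provided that they have no one-dimensional representation. The corresponding statement for categories is false.

\section{Preliminaries}

Unless stated otherwise, semigroups have a zero, subsemigroups contain it, and homomorphisms preserve it. We refer to \cite{Lawson} for inverse semigroups. We write $s^*$ for the inverse of $s \in S$, $E(S)$ for the idempotents, $\leq$ for the natural partial order, and $S^1$ for $S$ with a new identity adjoined. A subset $P$ \emph{generates} $S$ if every nonzero element is a product of elements of $P \cup P^*$. Idempotents are \emph{orthogonal} if their product is $0$. A \emph{filter} is a nonempty set of nonzero idempotents that is closed under products and upward closed in $E(S)$.

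An \emph{action} of $S$ on a set $X$ is a homomorphism from $S$ to the semigroup $I(X)$ of partial bijections of $X$. It is \emph{faithful} if it is injective. We write $s(x) = 0$ when $x \notin \dom(s)$, and $s(0) = 0$. The \emph{Wagner--Preston action} of $S$ on $S \setminus \{0\}$, in which $s(t) = st$ is defined when $tt^* \leq s^*s$, is faithful.

A semigroup $T$ is \emph{$0$-left cancellative} if $ax = ay \neq 0$ implies $x = y$. Each $a \in T$ then gives a partial bijection $\theta_a(x) = ax$ of $T \setminus \{0\}$ with domain $\{x : ax \neq 0\}$, and $\theta$ is a homomorphism. The \emph{inverse hull} $H(T)$ is the inverse semigroup generated by $\theta(T)$. Any inverse semigroup isomorphic to some $H(T)$ will be called an inverse hull. We use the following conditions from \cite{ES}.
\begin{enumerate}
\item[(RR)] $T$ is \emph{right reductive}: $\theta$ is injective.
\item[(LU)] $T$ has \emph{right local units}: for each $x \neq 0$ there is an idempotent $x^+$, necessarily unique, with $xx^+ = x$.
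\item[(U)] $T$ has an identity. This implies (RR) and (LU).
\item[(CZ)] $T$ is \emph{categorical at zero}: $xy \neq 0$ and $yz \neq 0$ imply $xyz \neq 0$.
\end{enumerate}

A \emph{semicategory} $\C$ is defined like a small category, except that identities need not exist. We write $d$ and $r$ for source and range, so $xy$ is defined when $d(x) = r(y)$. If $\C$ is left cancellative, then setting undefined products equal to $0$ gives a $0$-left cancellative semigroup $\C \cup \{0\}$, whose hull we call the inverse hull of $\C$. When $\C$ is a category, this semigroup satisfies (LU) and (CZ), and its hull is $\ZM(\C)$.

\section{Inverse hulls and labelled actions}

All of our $0$-left cancellative semigroups will be obtained by labelling the points of an action with elements of the acting semigroup.

\begin{lem}\label{lem:label}
Let an inverse semigroup $S$ act faithfully on $X$, and let $\lambda : X \cup \{0\} \to S$ satisfy $\lambda(0) = 0$. Suppose that $\lambda(X)$ generates $S$ and
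\[
\lambda(a(y)) = a\lambda(y) \quad \text{for all } a \in \lambda(X),\ y \in X.
\]
Then $T = X \cup \{0\}$ is a $0$-left cancellative semigroup under $xy = \lambda(x)(y)$, and $H(T) \cong S$. If $\lambda$ is injective, then $T$ is right reductive.
\end{lem}
\begin{proof}
We have $\lambda(xy) = \lambda(x)\lambda(y)$, so $(xy)z = \lambda(x)(\lambda(y)(z)) = x(yz)$. Left multiplication by $x$ is the partial bijection by which $\lambda(x)$ acts. Hence $T$ is $0$-left cancellative, and $H(T)$ is the image of $S$ in $I(X)$. The remaining claims follow from faithfulness.
\end{proof}

In the other direction, we need to know how a hull interacts with right multiplication. For the rest of this section $T$ is $0$-left cancellative.

\begin{lem}\label{lem:right}
Let $s \in H(T)$, $x \in \dom(s)$, and $z \in T$.
\begin{thmenum}
\item If $xz \in \dom(s)$, then $s(xz) = s(x)z$.
\item If $x \in xzT$, or if $T$ satisfies \textup{(CZ)} and $xz \neq 0$, then $xz \in \dom(s)$.
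\end{thmenum}
\end{lem}
\begin{proof}
Part (a) is associativity for $s = \theta_a$ and follows from cancellation for $s = \theta_a^*$. It clearly passes to composites. In (b), either hypothesis gives $xz \neq 0$, and gives $axz \neq 0$ whenever $ax \neq 0$. Thus (b) holds for $\theta_a$ and $\theta_a^*$. Suppose it holds for $s$ and $t$, and let $x \in \dom(st)$. Then $xz \in \dom(t)$ and $t(x)z = t(xz) \neq 0$. Moreover, $x = xzz'$ implies $t(x) = t(x)zz'$ by (a). So $t(x)$ satisfies the same hypothesis as $x$, and $t(xz) \in \dom(s)$.
\end{proof}

For a nonzero idempotent $v$ of $T$, the set
\[
F_v = \{ e \in E(H(T)) : v \in \dom(e) \}
\]
is a filter containing $\theta_v$.

\begin{lem}\label{lem:idem}
If $\theta_v$ is a nonzero idempotent, then $v$ is idempotent. For nonzero idempotents $u,v \in T$, $a \in T$, and $s \in H(T)$, the following hold.
\begin{thmenum}
\item If $\theta_u\theta_v \neq 0$, then $\theta_u = \theta_v$ and $F_u = F_v$.
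\item If $\theta_a\theta_v \neq 0$, then $\theta_a^*\theta_a \in F_v$.
\item If $s^*s \in F_v$, then $s\theta_v \leq \theta_{s(v)}$.
\item If $T$ satisfies \textup{(LU)} and $s\theta_v \neq 0$, then $s\theta_v = s$.
\end{thmenum}
\end{lem}
\begin{proof}
If $\theta_v$ is a nonzero idempotent, then it is an identity map on its domain, so $vx \in \{x,0\}$ for all $x$. As $\theta_{v^2} \neq 0$, we get $v^2 = v$.

(a) Since $\theta_u$ and $\theta_v$ commute, $uv$ and $vu$ are both nonzero. So $uv = v$ and $vu = u$. It follows that $\theta_v = \theta_u\theta_v = \theta_u$, and Lemma \ref{lem:right}(b) gives $F_u = F_v$.

(b) The hypothesis implies that $av \neq 0$.

(c) If $z \in \dom(s\theta_v)$, then $z = vz$, and $s(z) = s(v)z$ by Lemma \ref{lem:right}(a).

(d) By considering the rightmost factor of $s$, we may assume that $s$ is $\theta_a$ or $\theta_a^*$. In the first case $\theta_{a^+}\theta_v \neq 0$, so $\theta_v = \theta_{a^+}$ by (a). In the second case $va \neq 0$, so $va = a$. Either way $s\theta_v = s$.
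\end{proof}

\section{The paths of an inverse semigroup}

Paths are defined in \cite{DGKMW} only in the presence of (Z1). We begin by removing that restriction.

\begin{defn}
A \emph{vertex} of $S$ is a nonzero idempotent $v$ such that every idempotent $e$ with $ev \neq 0$ satisfies $e \leq v$. An element $x$ is a \emph{path} if $x^*x$ is a vertex, and $P(S)$ is the set of paths. The set of \emph{domain paths} of $s$ is $P_s = \{x \in P(S) : xx^* \leq s^*s\}$.
\end{defn}

Vertices are maximal idempotents, distinct vertices are orthogonal, and paths are maximal elements of $S$. If $a$ is a path and $at \neq 0$, then $tt^* \leq a^*a$, so $(at)^*(at) = t^*t$. Consequently $P(S) \cup \{0\}$ is a subsemigroup, and it is categorical at zero.

Condition (Z1) holds if and only if every nonzero idempotent is beneath a vertex. In that case all maximal idempotents are vertices, and our definitions agree with those of \cite{DGKMW}. The other two axioms now make sense for every $S$:
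\begin{enumerate}
\item[(Z2)] $P(S)$ generates $S$.
\item[(Z3)] If $P_s = P_t$ and $sx = tx$ for all $x \in P_s$, then $s = t$.
\end{enumerate}

A general hull has too few paths in this sense. The next definition replaces vertices by filters.

\begin{defn}
A \emph{root set} of $S$ is a union $R$ of pairwise disjoint filters such that
\begin{enumerate}
\item[(R1)] each $s$ in $U_R = \{s \in S : s^*s \in R\}$ is beneath a unique maximal element $s^\circ$ of $S$, and
\item[(R2)] $P_R = \{s^\circ : s \in U_R\} \cup \{0\}$ is a subsemigroup that generates $S$.
\end{enumerate}
The elements $s^\circ$ are called \emph{$R$-paths}. For $s \in S^1$ and $x \in P_R$, put
\begin{equation}\label{eq:dot}
s \cdot x = \begin{cases} (sx)^\circ & \text{if } sx \in U_R, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
The root set is \emph{faithful} if, for $s,t \in S$,
\begin{enumerate}
\item[(R3)] $s \cdot x = t \cdot x$ for all $x \in P_R$ implies $s = t$.
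\end{enumerate}
\end{defn}

Since $U_R$ is upward closed, $s^\circ$ is the greatest element above $s$. Our most general notion keeps only two properties of the operation \eqref{eq:dot}.

\begin{defn}
A \emph{path structure} on $S$ is a subsemigroup $P$ together with a map $S^1 \times P \to P$ satisfying (H1), (H2), and (H3).
\end{defn}

Note that (H1) gives $a \cdot x = ax$ for $a \in P$, and in particular $0 \cdot x = 0$.

\begin{prop}\label{prop:rootaction}
If $R$ is a root set, then \eqref{eq:dot} defines an action of $S$ on $P_R \setminus \{0\}$, and $(P_R, \cdot)$ is a path structure.
\end{prop}
\begin{proof}
Let $y \in U_R$ and $s \in S^1$. We claim that $sy \in U_R$ if and only if $sy^\circ \in U_R$, and that then $(sy)^\circ = (sy^\circ)^\circ$. Since $sy \leq sy^\circ$, only the ``if'' part needs proof. If $sy^\circ \in U_R$, then $(sy^\circ)^*(sy^\circ)$ and $y^*y$ are elements of $R$ beneath $(y^\circ)^*y^\circ$. They therefore lie in the same filter, and so does their product $(sy)^*(sy)$.

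The claim gives $(st) \cdot x = s \cdot (t \cdot x)$ when $tx \in U_R$. When $tx \notin U_R$, both sides are $0$. If $t \cdot x \neq 0$, then $t^*tx$ lies in $U_R$ and is beneath $x$, so $(t^*t) \cdot x = x$. Thus $S$ acts by partial bijections and (H2) holds. Finally, (R2) gives (H3) and shows that $a \cdot x = ax$ for $a \in P_R$, from which (H1) follows.
\end{proof}

\begin{exmp}\label{ex:vertices}
Suppose that $S$ satisfies (Z2). Each vertex forms a filter by itself, and the set $R$ of all vertices is a root set with $P_R = P(S) \cup \{0\}$. Here $s \cdot x = sx$ if $x \in P_s$, and $s \cdot x = 0$ otherwise. So $R$ is faithful exactly when (Z3) holds.
\end{exmp}

\begin{exmp}
Let $T = \{1,a,0\}$ with $a^2 = 0$. Writing $a$ for $\theta_a$, we have $H(T) = \{1, a, a^*, a^*a, aa^*, 0\}$. The only path is $1$, so (Z2) fails. There are two faithful root sets, $\{1, a^*a\}$ and $\{1, aa^*\}$, and an automorphism exchanges them.
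\end{exmp}

\section{A Characterization of Inverse Hulls}

To pass from a path structure to a labelled action we use germs at a filter, as in Paterson's construction of the universal groupoid \cite{Paterson}.

\begin{lem}\label{lem:germs}
Let $(P,\cdot)$ be a path structure on $S$ and let $0 \neq x \in P$. There are an action of $S$ on a set $X_x$, with $|X_x| \leq |S^1|$, and a map $\lambda : X_x \cup \{0\} \to P$ such that $\lambda(0) = 0$, $x \in \lambda(X_x)$, and $\lambda(a(y)) = a\lambda(y)$ for all $a \in P$ and $y \in X_x$.
\end{lem}
\begin{proof}
Let $F = \{t^*t : t \in S^1,\ t \cdot x \neq 0\}$. By (H1), $1 \in F$ and $0 \notin F$. If $s \cdot x$ and $t \cdot x$ are nonzero, then so is $(st^*t) \cdot x$ by (H2), and hence $s^*st^*t \in F$. Thus $F$ is closed under products.

For $s,t \in S^1$ write $s \sim t$ if $se = te$ for some $e \in F$. This is an equivalence relation compatible with left multiplication. The set
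\[
D = \{ s \in S^1 : s^*s \geq f \text{ for some } f \in F \}
\]
is a union of classes, since $se = te$ and $s^*s \geq f$ imply $t^*t \geq ef$. Also $0 \notin D$, and $us \in D$ implies $s \in D$. Let $X_x = D/{\sim}$, and for $u \in S$ define $u([s]) = [us]$ whenever $us \in D$. This is a homomorphism from $S$ to the partial maps of $X_x$. If $us \in D$, then $u^*us = s(us)^*(us) \sim s$, so these maps are injective.

By (H2) we may define $\lambda([s]) = s \cdot x$, and then $\lambda([1]) = x$. Let $a \in P$. If $as \in D$, then $\lambda(a([s])) = (as) \cdot x$. If $as \notin D$, the same equation holds because both sides are $0$. Now apply (H1).
\end{proof}

\begin{thm}\label{thm:main}
An inverse semigroup $S$ with zero is isomorphic to the inverse hull of a $0$-left cancellative semigroup $T$ if and only if it admits a path structure. If $S$ is finite or countable, then $T$ can be chosen finite or countable, respectively.
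\end{thm}
\begin{proof}
Let $S = H(T)$ and $P = \theta(T)$. For each $x \in P$ choose $\hat{x} \in T$ with $\theta_{\hat{x}} = x$, and put $s \cdot x = \theta_{s(\hat{x})}$, where $1$ acts identically on $T$. For $a \in P$ we have $(as)(\hat{x}) = \hat{a}\, s(\hat{x})$, which gives (H1). If $t \cdot x \neq 0$, then $t^*t$ fixes $\hat{x}$, which gives (H2). Axiom (H3) holds by definition.

Conversely, let $(P,\cdot)$ be a path structure. Let $X_0$ be a copy of $S \setminus \{0\}$ with the Wagner--Preston action, and set $\lambda = 0$ on $X_0$. Let $X$ be the disjoint union of $X_0$ and the sets $X_x$ from Lemma \ref{lem:germs}. The action on $X$ is faithful because it is faithful on $X_0$. The identity $\lambda(a(y)) = a\lambda(y)$ holds on every piece, and $\lambda(X) \cup \{0\} = P$. Lemma \ref{lem:label} now produces $T = X \cup \{0\}$.
\end{proof}

\begin{cor}\label{cor:null}
If $S$ has a root set, or if $S$ is generated by a set $N$ with $N^2 = \{0\}$, then $S$ is an inverse hull.
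\end{cor}
\begin{proof}
In the first case use Proposition \ref{prop:rootaction}. In the second take $P = N \cup \{0\}$, with $1 \cdot x = x$ and $s \cdot x = 0$ for all $s \in S$.
\end{proof}

The points labelled $0$ make faithfulness automatic in Theorem \ref{thm:main}. Right local units exclude such points, and a condition like (Z3) reappears.

\begin{thm}\label{thm:roots}
An inverse semigroup $S$ is isomorphic to $H(T)$ for some $T$ satisfying \textup{(LU)} if and only if $S$ has a faithful root set $R$. In that case one may take $T = P_R$, which is right reductive, and which is a monoid if $S$ is.
\end{thm}
\begin{proof}
Let $R$ be a faithful root set. Apply Lemma \ref{lem:label} to the action in Proposition \ref{prop:rootaction}, with $\lambda$ the inclusion. It shows that $P_R$ is $0$-left cancellative and right reductive, with $H(P_R) \cong S$. Given an $R$-path $x$, let $v = (x^*x)^\circ$. Then $v^*v \geq x^*x$, so $v^*v \leq v$, which means that $v^*v = vv^*v = v$. Thus $v$ is an idempotent of $P_R$ with $xv = x$. If $S$ is a nonzero monoid, then $R$ is nonempty, so $1 \in R$ and $1 \in P_R$.

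Now let $S = H(T)$, where $T$ satisfies (LU), and let $R$ be the union of the filters $F_v$. By Lemma \ref{lem:idem}(d), $\theta_v$ is the greatest element of $F_v$. So by Lemma \ref{lem:idem}(a) any two of these filters are equal or disjoint. If $s^*s \in F_v$ and $t \geq s$, then Lemma \ref{lem:idem}(c),(d) give $t \leq \theta_{t(v)} = \theta_{s(v)}$. Hence (R1) holds, with $s^\circ = \theta_{s(v)}$. Taking $s = \theta_z$ and $v = z^+$ shows that $P_R = \theta(T)$, so (R2) holds.

Let $0 \neq z \in T$ and $s \in S$. If an idempotent $v$ lies in $\dom(s\theta_z)$, then $\theta_{z^+}\theta_v \neq 0$ and so $F_v = F_{z^+}$. Therefore $s\theta_z \in U_R$ if and only if $z \in \dom(s)$, and in all cases $s \cdot \theta_z = \theta_{s(z)}$. By Lemma \ref{lem:right}(a) the value of this map at $z^+$ is $s(z)$. This proves (R3).
\end{proof}

We turn to the cases in which no choice is needed. Part (c) below belongs to the classical setting of \cite{CP}, and is included because the same method gives it quickly.

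\begin{thm}\label{thm:intrinsic}
Let $S$ be an inverse semigroup with zero.
\begin{thmenum}
\item $S$ is the inverse hull of a left cancellative semicategory if and only if it satisfies \textup{(Z2)}.
\item $S \cong H(T)$ for some $T$ satisfying \textup{(LU)} and \textup{(CZ)} if and only if $S$ satisfies \textup{(Z2)} and \textup{(Z3)}. One may then take $T = P(S) \cup \{0\}$.
\item $S$ is the inverse hull of a left cancellative semigroup with a zero adjoined if and only if it is a $0$-simple monoid satisfying \textup{(Z2)}.
\end{thmenum}
\end{thm}
\begin{proof}
(a) In the hull of a semicategory, the domain of each element is contained in $r^{-1}(u)$ for a single object $u$, and the domain of $\theta_a$ is all of $r^{-1}(d(a))$. So each nonzero $\theta_a$ is a path, and (Z2) holds.

Conversely, assume (Z2). Let $X$ be the disjoint union of $P(S)$ and a copy $X_0$ of $S \setminus \{0\}$, both with the Wagner--Preston action. Let $\lambda$ be the inclusion on $P(S)$ and $0$ on $X_0$. Lemma \ref{lem:label} gives a semigroup $X \cup \{0\}$ with hull $S$. Take as objects the vertices of $S$ and two new symbols $\infty, \infty'$. Put $d(x) = x^*x$ on $P(S)$ and $d = \infty'$ on $X_0$. For $t$ in either part of $X$, let $r(t)$ be the vertex above $tt^*$ if there is one, and $\infty$ otherwise. Then $xy \neq 0$ exactly when $d(x) = r(y)$, and in that case $d(xy) = d(y)$ and $r(xy) = r(x)$. So $X$ is a left cancellative semicategory.

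(b) Sufficiency follows from Example \ref{ex:vertices} and Theorem \ref{thm:roots}. Conversely, let $T$ satisfy (LU) and (CZ). For $z \neq 0$ we have $\theta_z^*\theta_z = \theta_{z^+}$ by (CZ), and this is a vertex by Lemma \ref{lem:idem}(d). So (Z2) holds. Let $s,t$ satisfy the hypothesis of (Z3) and let $z \in \dom(s)$. By Lemma \ref{lem:right}(b), $\theta_z \in P_s$. Evaluating $s\theta_z = t\theta_z$ at $z^+$ gives $s(z) = t(z)$. Thus $s \leq t$, and $s = t$ by symmetry.

(c) In such a hull $\theta_z^*\theta_z = 1$ for all $z \neq 0$, so (Z2) holds. If $z \in \dom(s)$, then $\theta_z^*s^*s\theta_z = 1$ by Lemma \ref{lem:right}(b), so the hull is $0$-simple.

For the converse, note that $1$ is the only vertex. If $t \neq 0$, then $1 = ptq$ for some $p,q$. This forces $q^*t^*tq = q^*q = 1$, so $q \in P_t$. Hence the Wagner--Preston action on the first coordinate of $X = \{(t,x) : x \in P_t\}$ is faithful. Apply Lemma \ref{lem:label} with $\lambda(t,x) = tx$. The labels are exactly the paths, and these act on all of $X$. So $X$ is a left cancellative semigroup.
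\end{proof}

\begin{rem}
If $S$ satisfies (Z1), then $P(S)$ is a category whose identities are the vertices. Also $\ZM(\C)$ satisfies (Z1), its vertices being given by the objects of $\C$. Thus part (b) contains \cite[Theorem 5.11]{DGKMW}. The semigroup in \cite[Examples 4.6 and 5.6]{DGKMW} satisfies (Z2) but is not a zigzag inverse semigroup. By part (a) it is the hull of a semicategory.
\end{rem}

\section{The Necessity of Auxiliary Data}

Axioms (Z1)--(Z3) are sentences of $L_{\omega_1\omega}$: they are built from equations using negation, quantifiers over elements, and countable conjunctions and disjunctions. The multiplication tables on $\N$ satisfying such a sentence form a Borel subset of $\N^{\N \times \N}$ \cite[Section 16.C]{Kechris}. We will show that inverse hulls have no such description by encoding two problems about hypergraphs.

A \emph{hypergraph} $\Gamma$ will consist of a set of \emph{nodes} and an indexed family of sets of nodes, called \emph{edges}. Edges may be infinite and may be repeated. We require that each edge has at least two nodes and that each node is in at least three edges. A set $W$ of nodes is a \emph{splitting} if every edge meets both $W$ and its complement. It is an \emph{exact transversal} if every edge meets $W$ in exactly one node.

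For each edge $C$ and $u,v \in C$, take a copy $K^C_{vu}$ of $\{1,2\}$, called a \emph{cell of type $u$}. The cells are disjoint, except that $K^C_{vv} = K_v$ is the same for all edges $C$ containing $v$. Put
\[
B^C_v = \bigcup_{u \in C} K^C_{vu}, \qquad \Omega_v = \bigcup_{C \ni v} B^C_v, \qquad \Omega = \{\omega\} \cup \bigcup_v \Omega_v,
\]
where $\omega$ is a new point. We call $B^C_v$ a \emph{face over $v$}. Two distinct faces over $v$ meet exactly in $K_v$, and neither contains the other. Let $S(\Gamma) \subseteq I(\Omega)$ consist of the following maps:
\begin{itemize}
\item the maps $g^C_{wv} : B^C_v \to B^C_w$, for $v,w \in C$, that carry each $K^C_{vu}$ canonically onto $K^C_{wu}$;
\item the \emph{cell maps}, that is, the canonical bijections between two cells of the same type;
\item all maps whose domain has at most one point.
\end{itemize}
Let $S^+(\Gamma)$ consist of $S(\Gamma)$ and the identity maps $1_v$ of the sets $\Omega_v$. For $z \in \Omega$, write $p_z$ for the map $\omega \mapsto z$.

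The product $g^C_{wv}g^{C'}_{v'u}$ is $0$ if $v \neq v'$. If $v = v'$, it is $g^C_{wu}$ when $C = C'$ and a cell map otherwise. It follows that $S(\Gamma)$ and $S^+(\Gamma)$ are inverse semigroups. The maps $g^C_{wv}$ and $p_z$ generate $S(\Gamma)$. Indeed, $\id_{K_u}$ is the product of the identities of two faces, and the cell map $K^C_{vu} \to K^{C'}_{wu}$ is $g^{C'}_{wu}\id_{K_u}g^C_{uv}$. The semigroup $S^+(\Gamma)$ satisfies (Z1), with vertices $p_\omega$ and the $1_v$.

\begin{lem}\label{lem:gen}
If $P$ generates $S(\Gamma)$ or $S^+(\Gamma)$, then each face $B^C_v$ is the domain or the range of an element of $P$, necessarily of the form $g^C_{uv}$ or $g^C_{vu}$. If $P$ generates $S^+(\Gamma)$, then $P$ also contains every $1_v$.
\end{lem}
\begin{proof}
The only elements whose domain contains $B^C_v$ are $1_v$ and the $g^C_{uv}$. Choose $w \in C \setminus \{v\}$ and write $g^C_{wv}$ as a product of elements of $P \cup P^*$. The rightmost nonidempotent factor has domain containing $B^C_v$, so it is some $g^C_{uv}$. Likewise, the rightmost factor in any factorization of $1_v$ is $1_v$.
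\end{proof}

In the next two proofs we identify these semigroups with hulls abstractly. The words domain and range will always refer to the action on $\Omega$.

\begin{prop}\label{prop:split}
$S(\Gamma) \cong H(T)$ for some $T$ satisfying \textup{(CZ)} if and only if $\Gamma$ has a splitting. In that case $T$ can be chosen to satisfy \textup{(RR)} as well.
\end{prop}
\begin{proof}
Given such a $T$, let $P = \theta(T)$. By (CZ), if $a,b \in P$ and $ab \neq 0$, then $bb^* \leq a^*a$. So if one face over $v$ is the domain of an element of $P$, then no other face over $v$ is the range of an element of $P$. By Lemma \ref{lem:gen} all faces over $v$ are then domains, and hence none is a range. Let $W$ be the set of such nodes $v$. For each edge $C$ some $g^C_{wv}$ is in $P$, and then $v \in W$ and $w \notin W$. Thus $W$ is a splitting.

Conversely, let $W$ be a splitting and let $A = \{g^C_{wv} : v \in W,\ w \notin W\}$. Let $S(\Gamma)$ act on $X = \Omega \sqcup A$, with the points of $A$ in no domain. Put $\lambda(z) = p_z$ for $z \in \Omega$ and $\lambda(a) = a$ for $a \in A$. Each $g^C_{wv}$ is a product of at most two elements of $A \cup A^*$, so $\lambda(X)$ generates. We have $sp_z = \lambda(s(z))$ for every $s$, and $\lambda(X)A \subseteq \{0\}$. So Lemma \ref{lem:label} gives a right reductive $T$ with hull $S(\Gamma)$. If $xy \neq 0$ and $yz \neq 0$ in $T$, then $y \in \Omega$ and $z = \omega$. Hence $xyz = xy \neq 0$.
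\end{proof}

\begin{prop}\label{prop:exact}
The following are equivalent.
\begin{thmenum}
\item $\Gamma$ has an exact transversal.
\item $S^+(\Gamma)$ has a faithful root set containing all vertices.
\item $S^+(\Gamma)$ is an inverse hull.
\end{thmenum}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). Let $W$ be an exact transversal. Let $R$ be the union of the filters $\{p_\omega\}$, $\{1_v\}$ for $v \notin W$, and $\{e : e \geq \id_{K_v}\}$ for $v \in W$. The greatest element above an idempotent in $R$ is a vertex. The other elements of $U_R$ are the maps $p_z$ and, for $v \in W$ and $w \neq v$, the maps $g^C_{wv}$ and the cell maps $K_v \to K^C_{wv}$. The first two kinds are maximal, and the only element strictly above the last is $g^C_{wv}$. So (R1) holds. The $R$-paths are the $1_v$, the $p_z$, and the $g^C_{wv}$ with $v \in W$ and $w \neq v$. For paths of the last kind $w \notin W$, so the product of any two of them is $0$. It follows that $P_R$ is a subsemigroup. It generates, since $g^C_{wu} = g^C_{wv}(g^C_{uv})^*$ and $g^C_{vv} = (g^C_{wv})^*g^C_{wv}$. Finally $s \cdot p_z = sp_z$ for all $z$, so $R$ is faithful.

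(b)$\Rightarrow$(c) follows from Theorem \ref{thm:roots}.

(c)$\Rightarrow$(a). Identify $S^+(\Gamma)$ with $H(T)$ and let $P = \theta(T)$. Every $1_v$ is in $P$ by Lemma \ref{lem:gen}. By Lemma \ref{lem:idem}, distinct idempotents of $P$ are orthogonal, and for each node $v$ there is a filter $F(v)$ containing $1_v$ such that:
\begin{enumerate}
\item[(i)] if $a \in P$ and $a1_v \neq 0$, then $a^*a \in F(v)$;
\item[(ii)] if $h$ is maximal and $h^*h \in F(v)$, then $h \in P$.
\end{enumerate}
For (ii) we have used that $h1_v = h$, because $1_v$ is a vertex. We deduce:
\begin{enumerate}
\item[(iii)] no nonidempotent maximal $h$ has $h^*h \in F(u)$ and $hh^* \in F(v)$ for nodes $u,v$.
\end{enumerate}
Indeed, otherwise $h,h^* \in P$. Then $h^*h$ is an idempotent of $P$ that is not orthogonal to $1_u$. So $h^*h = 1_u$, which forces $h = 1_u$.

Call a face over $v$ \emph{active} if its identity map is in $F(v)$. For each edge $C$, at least one face $B^C_v$ is active, by Lemma \ref{lem:gen} and (i). The maps $g^C_{wv}$ with $w \neq v$ are maximal. So by (iii) no other face $B^C_w$ is active, and by (ii) these maps lie in $P$. It now suffices to show that if one face over $v$ is active, then all are. The nodes with active faces will then form an exact transversal.

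If two faces over $v$ are active, then $\id_{K_v} \in F(v)$ and all of them are. Suppose that $B^C_v$ is the only one. Choose $w \in C \setminus \{v\}$ and two further edges $C_1, C_2$ containing $v$. Their active faces lie over nodes $u_1, u_2$ different from $v$. For $i = 1,2$ the product $g^C_{wv}g^{C_i}_{vu_i}$ is in $P$ and has domain $K^{C_i}_{u_iv}$. By (i), the identity of this cell is in $F(u_i)$. Let $h$ be the cell map $K^{C_1}_{u_1v} \to K^{C_2}_{u_2v}$. It is not idempotent. It is maximal, because $K^{C_i}_{u_iv}$ lies in no face other than $B^{C_i}_{u_i}$ and $C_1 \neq C_2$. This contradicts (iii).
\end{proof}

To treat unital semigroups we need a way of turning these examples into monoids. Let $S \neq \{0\}$ satisfy (Z1), with vertex set $V$. Each nonzero $s$ lies in $wSv$ for unique $v,w \in V$, and so does every element above $s$. Let $J = V \times \N$ and let $\nu : J \to V$ be the projection. Let $G$ be the group of permutations $\pi$ of $J$ for which there are integers $k_v$, almost all zero, such that $\pi(v,n) = (v,n+k_v)$ for all but finitely many $(v,n)$. For finite $V$ these are the groups of Houghton \cite{Houghton}.

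Let $M(S)$ consist of $0$ and the pairs $m = (\pi, (m_i)_{i \in J})$ such that $\pi \in G$, $0 \neq m_i \in \nu(\pi(i))S\nu(i)$ for all $i$, and $m_i = \nu(i)$ for all but finitely many $i$. Multiply these as monomial matrices,
\[
(\pi,(m_i))(\rho,(n_i)) = (\pi\rho, (m_{\rho(i)}n_i)),
\]
declaring the product to be $0$ if any entry is $0$. Then $M(S)$ is an inverse monoid, and it is countable if $S$ is. Its nonzero idempotents have trivial permutation and idempotent entries. Nonzero elements satisfy $m \leq n$ exactly when they have the same permutation and $m_i \leq n_i$ for all $i$.

Any map $J \to V$ that agrees with $\nu$ off a finite set equals $\nu\pi$ for some $\pi \in G$, since each of its fibres is a finite modification of a ray $\{v\} \times \N$. Hence any family of nonzero $m_i \in S\nu(i)$, almost all equal to $\nu(i)$, is the family of entries of some element. In particular, each nonzero $s \in S\nu(i)$ has a \emph{lift at $i$}, meaning an element $m$ with $m_i = s$ whose other entries are vertices. The inverse of a lift of $s$ is a lift of $s^*$. If $st \neq 0$, $n$ is a lift of $t$ at $i$ with permutation $\rho$, and $m$ is a lift of $s$ at $\rho(i)$, then $mn$ is a lift of $st$ at $i$.

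\begin{prop}\label{prop:monoid}
If $S$ has a faithful root set containing $V$, then $M(S)$ is the inverse hull of a monoid. If $M(S)$ is the inverse hull of a monoid, then $S$ is an inverse hull.
\end{prop}
\begin{proof}
Let $R \supseteq V$ be a faithful root set. The idempotents of $M(S)$ with all entries in $R$ form a filter $Q$. Since the order is entrywise, $Q$ satisfies (R1), and the $Q$-paths are the elements whose entries are all $R$-paths. Together with $0$ they form a subsemigroup.

Let $M'$ be the inverse semigroup that they generate. By (R2) for $R$, each nonzero $s \in S\nu(i)$ has a lift at $i$ in $M'$. We show that each $m = (\pi,(m_i))$ is in $M'$ by induction on the number of entries that are not vertices. If there are none, $m$ is a $Q$-path. If $m_i$ is not a vertex, let $n \in M'$ be a lift of $m_i$ at $i$, with permutation $\rho$. Then $m = m'n$, where $m'$ has permutation $\pi\rho^{-1}$ and entries $m'_{\rho(i)} = \nu(\pi(i))$ and $m'_{\rho(k)} = m_k$ for $k \neq i$. By induction $m' \in M'$. So $Q$ is a root set.

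The operation \eqref{eq:dot} for $Q$ is computed entrywise, with result $0$ if any entry is $0$. Suppose that $m \neq 0$ and $m \cdot x = n \cdot x$ for all $x \in P_Q$. Since $R$ is faithful, there are $R$-paths $y_j$ with $m_j \cdot y_j \neq 0$ for all $j \in J$. We may take $y_j = \nu(j)$ for almost all $j$, and for any one index we may choose $y_j$ freely subject to $m_j \cdot y_j \neq 0$. Let $x$ be the inverse of an element with entries $y_j^*$. Then $x$ is a $Q$-path and $n \cdot x = m \cdot x \neq 0$. So $n$ is nonzero, has the same permutation as $m$, and satisfies $n_j \cdot y_j = m_j \cdot y_j$. By symmetry and the faithfulness of $R$, $m_j = n_j$ for all $j$. Thus $Q$ is faithful, and Theorem \ref{thm:roots} gives the first assertion.

Now suppose that $M(S) = H(T)$ for a monoid $T$. By the proof of Theorem \ref{thm:roots}, $Q = F_1$ is a root set with $P_Q = \theta(T)$. Every unit $u$ of $M(S)$ is a $Q$-path, as is $u^*$, so $u = \theta_z$ for a unit $z$ of $T$. If $e \in Q$, then $z \in \dom(e)$ by Lemma \ref{lem:right}(b), and so $u^*eu \in Q$.

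For an idempotent $0 \neq e \leq \nu(i)$, let $e[i]$ be its idempotent lift at $i$. Conjugating by transpositions within a ray, we see that the condition $e[i] \in Q$ does not depend on $i$. Let $R$ be the set of $e$ for which it holds. Then $R$ is a union of disjoint filters, one beneath each vertex. Each nonzero idempotent of $M(S)$ is a finite product of idempotents $e[i]$ given by its entries, so it lies in $Q$ exactly when all its entries lie in $R$.

The elements above a lift of $s$ correspond to the elements above $s$. Hence $R$ satisfies (R1), and the $Q$-paths are the elements whose entries are all $R$-paths. If $a,b$ are $R$-paths with $ab \neq 0$, then a lift of $ab$ is a product of two $Q$-paths, so $ab$ is an $R$-path. Finally, factoring a lift of $s$ into $Q$-paths and their inverses factors $s$ into $R$-paths and their inverses. So $R$ is a root set, and Corollary \ref{cor:null} applies.
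\end{proof}

For a set $\Sigma$ of conditions among (RR), (LU), (U), and (CZ), let $\mathcal{H}_\Sigma$ be the class of inverse semigroups isomorphic to $H(T)$ for some $T$ satisfying $\Sigma$. Thus $\mathcal{H}_\emptyset$ is the class of all inverse hulls. Finite semigroups are given by their multiplication tables, and countably infinite ones by tables on $\N$. We use two classical facts. Satisfiability of finite sets of clauses is NP-complete \cite{GJ}. The trees on $\N$ with an infinite branch form a complete analytic set, and such a set is not Borel \cite[Section 27.A]{Kechris}.

\begin{thm}\label{thm:dichotomy}
Let $\Sigma$ be a set of conditions as above.
\begin{thmenum}
\item Suppose that $\Sigma$ contains \textup{(CZ)} and at least one of \textup{(LU)} and \textup{(U)}. Then $\mathcal{H}_\Sigma$ is axiomatized by \textup{(Z2)} and \textup{(Z3)}, together with the existence of an identity if $\Sigma$ contains \textup{(U)}.
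\item In every other case, the countably infinite members of $\mathcal{H}_\Sigma$ form a complete analytic set. In particular, no sentence of $L_{\omega_1\omega}$ axiomatizes $\mathcal{H}_\Sigma$, even among countable inverse semigroups.
\item Membership of a finite inverse semigroup in $\mathcal{H}_\Sigma$ is decidable in polynomial time in case \textup{(a)} and whenever $\Sigma$ contains \textup{(U)}. Otherwise it is NP-complete.
\end{thmenum}
\end{thm}
\begin{proof}
Part (a) follows from Theorems \ref{thm:roots} and \ref{thm:intrinsic}(b), and its axioms can be checked in polynomial time. A root set in a finite nonzero monoid is a single filter, which is determined by its least element. So Theorem \ref{thm:roots} gives a polynomial time test in the remaining cases with (U).

For the upper bounds, let $S = H(T)$ with $T$ satisfying $\Sigma$. Form $Y \subseteq T$ by choosing a preimage of each element of $\theta(T)$, a point on which $s$ and $t$ differ for each pair $s \neq t$ in $S$, and the identity if there is one. Then $T_0 = \{s(y) : s \in S^1,\ y \in Y\}$ is invariant under $S$. It is therefore a subsemigroup, and restriction gives $S \cong H(T_0)$. It inherits (U) and (CZ). It inherits (LU) because $x^+ = \theta_x^*(x)$, and under (RR) it equals $T$. The size of $T_0$ is polynomial in $|S|$ if $S$ is finite, and countable if $S$ is countable. The table of $T_0$ and the action of $S$ on it form a witness whose correctness is a polynomial time condition, or a Borel condition, respectively. Thus the finite problem is in NP and the countable one is analytic.

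For the lower bounds, let $\Phi$ be a nonempty countable set of clauses, each a finite or countably infinite disjunction of literals. Repeating literals if necessary, assume that each clause has at least two occurrences of literals. We use two encodings of a standard kind (compare \cite{GJ}), and in both we take three copies of every edge.

The nodes of $\Gamma_1$ are the literals and a symbol $\bot$. Its edges are the pairs $\{x, \neg x\}$ and, for each clause, the set consisting of $\bot$ and the literals of the clause. The complement of a splitting is a splitting, and the splittings omitting $\bot$ are the sets of true literals of satisfying assignments.

The nodes of $\Gamma_2$ are the literals and two symbols $y_o, y_o'$ for each occurrence $o$ of a literal $\ell(o)$ in a clause. Its edges are the pairs $\{x, \neg x\}$, the triples $\{y_o, y_o', \neg\ell(o)\}$, and the sets $\{y_o : o \text{ occurs in } c\}$ for the clauses $c$. An exact transversal amounts to an assignment together with a choice of one true occurrence in each clause. The nodes $y_o'$ that it contains are then determined.

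By Propositions \ref{prop:split}, \ref{prop:exact}, and \ref{prop:monoid} and Theorem \ref{thm:roots}, $\Phi$ is satisfiable if and only if $S_\Phi \in \mathcal{H}_\Sigma$, where
\[
S_\Phi = \begin{cases}
S(\Gamma_1) & \text{if } \Sigma \text{ contains (CZ) but neither (LU) nor (U)}, \\
S^+(\Gamma_2) & \text{if } \Sigma \text{ contains neither (CZ) nor (U)}, \\
M(S^+(\Gamma_2)) & \text{if } \Sigma \text{ contains (U) but not (CZ)}.
\end{cases}
\]
These are all the cases outside (a). For finite $\Phi$ with finite clauses, the tables of $S(\Gamma_1)$ and $S^+(\Gamma_2)$ can be computed in polynomial time. This proves (c).

Finally, given a tree $\mathcal{T}$ on $\N$, take a variable $x_t$ for each nonempty finite sequence $t$ of natural numbers. Let $\Phi$ consist of the clauses $\bigvee_{|t| = n} x_t$ for $n \geq 1$, and the clauses $\neg x_t \vee \neg x_{t'}$ for which $t,t'$ are incomparable or $t = t' \notin \mathcal{T}$. Then $\Phi$ is satisfiable exactly when $\mathcal{T}$ has an infinite branch. The elements of the infinite semigroup $S_\Phi$ have finite descriptions drawn from a fixed countable set. Whether a description occurs, and the product of two that do, depend on only finitely many membership questions about $\mathcal{T}$. Listing the descriptions that occur in a fixed order gives a continuous map from trees to multiplication tables. This proves (b).
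\end{proof}

\section{Morita Equivalence and Isomorphism}

We close with an application of Theorem \ref{thm:main}. An \emph{ample groupoid} is an \'etale groupoid with a Hausdorff unit space and a basis of compact open bisections. It need not be Hausdorff. The \emph{tight spectrum} of an inverse semigroup $S$ is the closure of the maximal filters in the space of filters, topologized as a subspace of $\{0,1\}^{E(S)}$. The \emph{tight groupoid} $\G_\tight(S)$ is the groupoid of germs of the natural action of $S$ on this space. For countable $S$ it is second countable and ample, and its full $C^*$-algebra is the tight $C^*$-algebra $C^*_\tight(S)$ \cite{Exel}. The following lemma is essentially Exel's reconstruction theorem \cite{ExelRec}.

\begin{lem}[Exel]\label{lem:basis}
Let $S$ be an inverse semigroup of compact open bisections of an ample groupoid $\G$. If $S$ contains $\emptyset$ and is a basis for $\G$, then $\G_\tight(S) \cong \G$.
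\end{lem}
\begin{proof}
For a unit $x$, let $\xi_x = \{U \in E(S) : x \in U\}$. By compactness every filter is contained in some $\xi_x$, and distinct units give incomparable filters. So the $\xi_x$ are the maximal filters. The map $x \mapsto \xi_x$ is continuous and injective. Its image meets the open set of filters containing $U$ in the image of the compact set $U$. It is therefore a homeomorphism onto a closed set, which is the tight spectrum. Two members of $S$ have the same germ at $\xi_x$ exactly when they share an arrow with source $x$. Sending each germ to this arrow gives the isomorphism.
\end{proof}

\begin{thm}\label{thm:groupoid}
Let $\G$ be a second countable ample groupoid in which every orbit has at least two points. Then $\G \cong \G_\tight(H(T))$ for some countable $0$-left cancellative semigroup $T$.
\end{thm}
\begin{proof}
We first partition the unit space into open sets $A$ and $B$ that both meet every orbit. Choose compact open bisections $W_1, W_2, \dots$ whose sources cover the unit space, with $d(W_n) \cap r(W_n) = \emptyset$. Let $\phi_n : d(W_n) \to r(W_n)$ be the induced homeomorphism. Starting from $A_0 = B_0 = \emptyset$, put
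\begin{align*}
U_n &= d(W_n) \setminus (A_{n-1} \cup B_{n-1}), & U_n' &= U_n \setminus \phi_n^{-1}(A_{n-1}), \\
A_n &= A_{n-1} \cup U_n', & B_n &= B_{n-1} \cup (U_n \setminus U_n') \cup \phi_n(U_n').
\end{align*}
By induction $A_n$ and $B_n$ are disjoint compact open sets that meet the same orbits, and their union contains $d(W_n)$. Take $A = \bigcup A_n$ and $B = \bigcup B_n$.

Let $N$ be the countable set of compact open bisections with source in $A$ and range in $B$, and let $S$ be the inverse semigroup it generates. Every arrow is a product of at most two arrows that pass between $A$ and $B$. By continuity of multiplication, $S$ is a basis for $\G$. So $\G \cong \G_\tight(S)$ by Lemma \ref{lem:basis}. Since $N^2 = \{\emptyset\}$, Corollary \ref{cor:null} and Theorem \ref{thm:main} provide $T$.
\end{proof}

\begin{cor}
Let $\mathcal{A}$ be the tight $C^*$-algebra of a countable inverse semigroup. Then $M_2(\mathcal{A})$ is isomorphic to $C^*_\tight(H(T))$ for some countable $0$-left cancellative $T$. If $\mathcal{A}$ has no nonzero one-dimensional representation, the same is true of $\mathcal{A}$ itself.
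\end{cor}
\begin{proof}
Write $\mathcal{A} = C^*(\G)$, with $\G$ the tight groupoid. For the first claim, apply Theorem \ref{thm:groupoid} to the product of $\G$ with the full equivalence relation on two points. For the second, note that a one-point orbit $\{x\}$ gives the one-dimensional representation $f \mapsto \sum_{d(\gamma) = x} f(\gamma)$.
\end{proof}

In the two remarks below, $D_s$ denotes the set of tight filters containing $s^*s$. It is nonempty when $s \neq 0$. The sets $D_e$ with $e$ in a maximal filter form a neighborhood base at that filter, so every nonempty open set contains a nonempty $D_e$.

\begin{rem}
Categories do not suffice for the corollary. Suppose that $C^*_\tight(\ZM(\C))$ is unital and has a faithful tracial state. The objects give nonzero orthogonal projections whose finite sums form an approximate unit, so there are finitely many objects. Every nonzero idempotent of $\ZM(\C)$ is above some $\theta_z\theta_z^*$, whose trace equals that of an object. This bounds the number of disjoint nonempty open subsets of the tight spectrum. The spectrum is therefore finite, and any orbit gives a finite-dimensional representation. Thus the CAR algebra, which is the algebra of the tail equivalence relation on $\{0,1\}^{\N}$, is the tight $C^*$-algebra of an inverse hull but of no zigzag inverse semigroup.
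\end{rem}

\begin{rem}
The hypothesis on orbits in Theorem \ref{thm:groupoid} cannot be omitted. Suppose that $S$ has a path structure $(P,\cdot)$ and that all orbits of $\G_\tight(S)$ are points. Then $D_{s^*} = D_s$ and $D_{st} = D_s \cap D_t$, so each $D_s$ equals $D_c$ for some $c \in P$. If $D_c$ had two points, it would contain disjoint nonempty sets $D_a$ and $D_b$ with $a,b \in P$. Then $ac \neq 0$, $bc \neq 0$, and $ab^*b = 0$, contradicting (H2). So the tight spectrum is discrete. In particular the Cantor set, viewed as a groupoid of units, is not the tight groupoid of any inverse hull.
\end{rem}

\end{document}
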